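\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath,url}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathfrak{S}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

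\title{The squarefree sieve for thin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a polynomial without repeated factors takes squarefree
values with the probability predicted by local densities along any
finitely supported Zariski-dense random walk on the integral points of
a simply connected semisimple group. The error term is exponentially
small, and nothing is assumed about the degree of the polynomial or the
growth of the group. The Diophantine input is Vojta's truncated height
inequality, of which a proof has recently been given. Applied directly,
it loses a fixed power of the height, which is too much for a thin set.
We show that, for a product of independent factors, this loss can be
divided by an arbitrarily large number. We give applications to number
fields generated by random matrices, to closed geodesics, to random
$3$-manifolds and to integers with restricted digits.
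\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sieve draws arithmetic conclusions from equidistribution in residue
classes. Kowalski~\cite{K,Kbook} and Bourgain, Gamburd and
Sarnak~\cite{BGS} showed that this can be done in groups of integral
matrices, where the equidistribution comes from expander graphs.
Kowalski proved, for example, that a random product of $k$ generators
of $SL(N,\Zz)$, $N\geq 3$, is exponentially unlikely to have a
reducible characteristic polynomial, or an entry which is a square.
After the work of Salehi Golsefidy and Varj\'u~\cite{SGV}, such methods
apply to all Zariski-dense subgroups of semisimple groups over $\Qq$,
including the \emph{thin} ones, which have infinite index in the
integral points. They have been used to study almost
primes~\cite{SGS}, proper powers~\cite{LM} and Galois
groups~\cite{JKZ,LR,BSG}.
\par
These results involve only small moduli. A polynomial $f$ evaluated at
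a word of length $k$ gives an integer of size up to $e^{Ck}$, whereas
expansion controls the moduli up to $e^{ck}$ for some small $c$. No
improvement of the spectral gap can close this range in general, since
the number of words may be an arbitrarily small power of the size of
the values.
\par
The most basic question which involves large moduli is whether the
values are \emph{squarefree}. It is the question one meets when asking
for the discriminant or the ring of integers of the field generated by
an eigenvalue. As far as we know, it has been answered only for sets of
large dimension. Bourgain and Kontorovich~\cite{BK} obtained squarefree
values of $\Tr(g)^2-4$ on continued fraction semigroups of dimension
close to $1$, by going beyond the level of distribution that expansion
provides. In the commutative analogue, which concerns integers with
restricted digits~\cite{EMS}, Filaseta and Konyagin~\cite{FK} found
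infinitely many squarefree integers with digits $0$ and $1$ in bases up
to $5$.
\par
For integers in an interval or a box, Granville~\cite{Gr} and
Poonen~\cite{Po} deduced the density of squarefree values from the
$abc$ conjecture, and Pasten~\cite{Pa} treated prime arguments in a
similar spirit. A proof of Vojta's higher-dimensional $abc$
conjecture~\cite{V} has now been given and formalized~\cite{OAI}. A
direct application does not settle the question for thin sets, however.
It bounds the square factors of $f(g)$ by a fixed power of $\|g\|$, and
this is far beyond the moduli that expansion can reach.
\par
The observation of this paper is that the same loss covers any number
of translates of $f$ simultaneously. A random product can be translated
by resampling its last few factors, and the loss is then shared among
all the samples. The outcome is that, \emph{for random products, any
positive level of distribution is enough for the squarefree sieve.}
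\par
\medskip
In the first three statements, $\Gg\subset SL(N)$ is a connected,
simply connected semisimple group over $\Qq$, and $S\subset\Gg(\Zz)$ is
a finite set generating a Zariski-dense subgroup $\Gamma$. We put
$$
X_k=\xi_1\cdots\xi_k,
$$
where the $\xi_i$ are independent and have a common law with support
$S$. No symmetry is assumed. A polynomial $f$ in the matrix entries,
with integer coefficients, is called \emph{reduced} on $\Gg$ if it is
not constant on $\Gg$ and its divisor of zeros on $\Gg$ has no multiple
component.

\begin{theorem}\label{th-main}
Let $f$ be reduced on $\Gg$. There exists $c>0$ such that
$$
\proba(f(X_k)\text{ is squarefree})=\sing(k)+O(e^{-ck})
$$
for $k\geq 1$, where $\sing(k)$ is the expected density. Precisely,
$X_k$ equidistributes in a coset $\Omega_k$ of an open subgroup of
$\Gg(\hat{\Zz})$, which depends periodically on $k$, and $\sing(k)$ is
the normalized Haar measure of
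$$
\{g\in\Omega_k\,\mid\, p^2\nmid f(g)\text{ for all primes }p\}.
$$
This measure is positive whenever the set is not empty.
\end{theorem}

If $1\in S$, or if $\Gamma$ is perfect, then $\Omega_k$ is the closure
of $\Gamma$ and $\sing(k)$ is constant. The main step is the first part
of the next theorem, where $\rad(x)$ is the product of the primes
dividing $x$.

\begin{theorem}\label{th-rad}
Let $f$ be reduced on $\Gg$.
\par
\emph{(1)} For every $\eta>0$, there exists $c>0$ such that
$$
\proba\bigl(f(X_k)=0\text{ or }\rad f(X_k)<e^{-\eta k}|f(X_k)|\bigr)
\ll e^{-ck}.
$$
\par
\emph{(2)} Let $\eps>0$. Almost surely, for all large $k$, the product
of the primes $p$ such that $p^2\mid f(X_k)$ is at most $k^{1+\eps}$.
\end{theorem}

The large sieve determines the Galois group of the field generated by
an eigenvalue of $X_k$. We can now describe its ramification, as
Bhargava, Shankar and Wang~\cite{BSW} did for polynomials with
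coefficients in a box.

\begin{theorem}\label{th-fields}
Let $\Gg=SL(N)$ with $N\geq 2$, and let $\lambda_1>\cdots>\lambda_N$ be
the Lyapunov exponents of the walk. Almost surely, $K_k=\Qq[X_k]$ is a
field of degree $N$ for all large $k$, and
$$
\lim_{k\to+\infty}\frac{\log|\disc K_k|}{k}=2\sum_{i=1}^N(N-i)\lambda_i.
$$
If $N\geq 3$ and $\Gamma$ is dense in $SL(N,\hat{\Zz})$, the probability
that $\det(T-X_k)$ has squarefree discriminant has a positive limit. In
particular, $\Zz[X_k]$ is then the ring of integers of $K_k$ with
probability $\gg 1$ for large $k$.
\end{theorem}

\begin{theorem}\label{th-manifolds}
Let $g\geq 3$. Let $M_k$ be the $3$-manifold obtained by gluing two
copies of a handlebody of genus $g$ by the $k$-th step of a random walk
whose steps have finite support generating the mapping class group.
There exists $c>0$ such that
$$
\proba(H_1(M_k,\Zz)\text{ is finite of squarefree order})=
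\prod_p\frac{1+p^{-1}-p^{-g-1}}{(1+p^{-1})\cdots(1+p^{-g})}+O(e^{-ck}).
$$
\end{theorem}

\begin{theorem}\label{th-digits}
Let $q\geq 2$, and let $\mathcal{D}\subset\{0,\ldots,q-1\}$ contain $0$
and have greatest common divisor $1$. Let $f\in\Zz[T]$ be non-constant,
without multiple roots. Among the integers $0\leq x<q^k$ with all
digits in base $q$ in $\mathcal{D}$, the proportion for which $f(x)$ is
squarefree tends to
$$
\sigma\prod_{p\nmid q}\Bigl(1-\frac{r_f(p^2)}{p^2}\Bigr)
$$
as $k\to+\infty$. Here $r_f(p^2)$ is the number of roots of $f$ modulo
$p^2$, and $\sigma$ is the proportion of $(u,v)\in\mathcal{D}^2$ such
that $p^2\nmid f(u+qv)$ for all $p\mid q$.
\end{theorem}

For instance, the squarefree numbers have relative density
$25/(4\pi^2)$ among the integers whose decimal digits are all $0$ or
$1$.
\par
Two points about the scope of these results should be made. First, all
five depend on Vojta's inequality, stated as Theorem~\ref{th-vojta}
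below. Its proof is very recent; we quote it from the account
in~\cite{Manin} and have not checked it. A reader who prefers may read
our theorems as consequences of~\cite[Conj.~2.3]{V}. Second, we say
nothing about the parity problem, and the conjecture of~\cite{BGS} on
prime values is not touched.
\par
\medskip
Section~\ref{sec-principle} contains the general principle, which is
valid for any connected linear group. Section~\ref{sec-groups} combines
it with expansion to prove Theorems~\ref{th-main} and~\ref{th-rad}.
Section~\ref{sec-examples} treats number fields, geodesics and
$3$-manifolds. Section~\ref{sec-digits}, which uses only
Section~\ref{sec-principle}, treats restricted digits. The local
computations are collected in an Appendix.
\par
\medskip
\textbf{Notation.} The letter $p$ denotes a prime, and $\mu$ is the
M\"obius function. The \emph{excess} of a non-zero integer $x$ is
$$
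\exc(x)=\log\frac{|x|}{\rad(x)}=\sum_{p\mid x}(v_p(x)-1)\log p,
$$
and $\exc(0)=+\infty$. Note that $d^2\mid x$ implies $\log
d\leq\exc(x)$. For $g\in SL(N,\Zz)$, we put
$$
h(g)=1+\log\max_{i,j}|g_{i,j}|\geq 1.
$$
For a tuple $b=(b_1,\ldots,b_m)$ of matrices, $h(b)=\max h(b_j)$. The
logarithmic Weil height of a point of projective space is written
$h(x_0:\cdots:x_r)$. Implied constants may depend on the group, the
polynomial, the law of the steps, and parameters such as $\eta$ and
$\eps$. They never depend on $k$.
\par
\medskip
\textbf{Sources of the method.} Logarithmic derivatives are used here
as in the Mason--Stothers theorem. The idea of applying an $abc$
inequality to many translates at once occurs, for arithmetic
progressions, in~\cite{Gr} and~\cite{Pa}. Lemma~\ref{lm-gcd} plays the
part that Ekedahl's geometric sieve plays in~\cite{Po}. The treatment
of medium primes in Section~\ref{sec-digits} is close to arguments of
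Konyagin~\cite{Ko} and of Dartyge and Mauduit~\cite{DM}.

\section{The principle of the squarefree sieve}\label{sec-principle}

In this section, $\Gg\subset SL(N)$ is any connected algebraic group
over $\Qq$, of dimension $n\geq 1$, and $f$ is reduced on $\Gg$. The
principle is the following deterministic inequality. What matters is
that the coefficient of $h(a)$ is $o(m)$.

\begin{proposition}\label{pr-principle}
There exists $C>0$, depending only on $\Gg$ and $f$, with the following
property. For every $m\geq 1$, there are a constant $C_m$ and an
integral polynomial $\Phi_m$, not identically zero on $\Gg^{m+1}$, such
that
$$
\sum_{j=1}^m\exc f(ab_j)\leq C\sqrt{m}\,h(a)+C_m\,h(b)
$$
for all $(a,b)=(a,b_1,\ldots,b_m)\in\Gg(\Zz)^{m+1}$ with
$\Phi_m(a,b)\neq 0$.
\end{proposition}

We first state the Diophantine input. Only rational points over $\Qq$
are needed.

\begin{theorem}[Vojta's inequality {\cite[Conj.~2.3]{V}, \cite[Th.~A]{OAI}}]
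\label{th-vojta}
Let $X/\Qq$ be a smooth projective variety, $D$ a simple normal
crossings divisor on $X$, $L$ an ample divisor, and $\eps>0$. Fix Weil
heights $h_{K_X+D}$ and $h_L$, and a projective model of $X$ over
$\Zz[1/M]$ for some $M\geq 1$. For $x\in X(\Qq)$ outside $D$, let
$N^{(1)}(D,x)$ be the sum of $\log p$ over the primes $p\nmid M$ modulo
which $x$ lies on the closure of $D$. There is a proper closed subset
$Z\supset D$ of $X$ such that
$$
h_{K_X+D}(x)\leq N^{(1)}(D,x)+\eps h_L(x)+O(1)
$$
for all $x\in X(\Qq)$ outside $Z$.
\end{theorem}

The divisors we need to consider are very singular. The next lemma
spares us from computing the canonical class of a resolution.

\begin{lemma}\label{lm-forms}
Let $Y/\Qq$ be a smooth geometrically irreducible closed subvariety of
an affine space. Let $t_1,\ldots,t_r$ and $F_1,\ldots,F_m$ be integral
polynomials, such that the $t_i$ form a transcendence basis of $\Qq(Y)$
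and no $F_j$ vanishes identically on $Y$. Define $c_{j,i}\in\Qq(Y)$ by
$$
\frac{dF_j}{F_j}=\sum_{i=1}^rc_{j,i}\frac{dt_i}{t_i},
$$
and let $\Pi=t_1\cdots t_rF_1\cdots F_m$. For the integral points $x$
of $Y$ outside a proper closed subset, the numbers $c_{j,i}(x)$ are
defined, and their least common denominator $R(x)$ satisfies
$$
\log R(x)\leq\log\rad\Pi(x)+\log\|x\|+O(1),
$$
where $\|x\|$ is the maximum of $1$ and of the absolute values of the
coordinates.
\end{lemma}

\begin{proof}
Let $U\subset Y$ be the open set where $\Pi\neq 0$. By resolution of
singularities, $U$ is the complement of a simple normal crossings
divisor $D$ in a smooth projective variety $X$. If $u$ is a unit on
$U$, then $du/u$ is a global section of $\Omega^1_X(\log D)$. Hence
$$
\omega=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_r}{t_r}
$$
is a non-zero global section of $\mathcal{O}(K_X+D)$. Replacing its
$i$-th factor by $dF_j/F_j$, we see that $c_{j,i}\omega$ is also a
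global section. The height of the point defined by a family of sections
of a line bundle is at most the height for that line bundle, up to a
constant. Thus, where $\omega$ does not vanish,
$$
\log R(x)\leq h(1:c_{1,1}(x):\cdots:c_{m,r}(x))\leq h_{K_X+D}(x)+O(1).
$$
\par
Let $\mathcal{Y}$ be the closure of $Y$ in affine space over $\Zz$. For
suitable $M$, the isomorphism $U\simeq X-D$ extends over $\Zz[1/M]$ to
an isomorphism between $\mathcal{Y}[1/\Pi]$ and the complement of the
closure of $D$ in a model of $X$. For an integral point $x$ of $Y$ with
$\Pi(x)\neq 0$, we therefore have $N^{(1)}(D,x)\leq\log\rad\Pi(x)$.
\par
Finally, a projective embedding of $X$ is given by rational functions
on $Y$, so $h_L(x)\leq C'\log\|x\|+O(1)$ outside a proper closed
subset, for some $C'>0$. Theorem~\ref{th-vojta} with $\eps=1/C'$ gives
the result.
\end{proof}

Choose a basis $w_1,\ldots,w_n$ of the Lie algebra of $\Gg$ made of
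integral matrices. For a polynomial $\varphi$ in the matrix entries,
put
$$
(\partial_l\varphi)(g)=\frac{d}{dt}\varphi(g+tw_lg)\Big|_{t=0}.
$$
These derivations preserve integral polynomials and commute with right
translations. Their restrictions to $\Gg$ span the tangent space at
every point. On $\Gg^{m+1}$, we let them act on the variable $a$, and
we put
$$
F_j(a,b)=f(ab_j),\quad\text{so that}\quad
\partial_lF_j(a,b)=(\partial_lf)(ab_j).
$$
At an integral point, we write
$$
\gamma_j=\gcd(F_j,\partial_1F_j,\ldots,\partial_nF_j).
$$
Finally, $E=\Qq(\Gg^m)$ is the field of rational functions of $b$. The
next two lemmas are elementary.

\begin{lemma}\label{lm-gcd}
There is an integral polynomial $Q(a,b)$, not identically zero on
$\Gg^{m+1}$ and of degree at most $C_0\sqrt{m}$ in $a$, such that
$\gamma_j\mid Q(a,b)$ for all $j$ and all $(a,b)\in\Gg(\Zz)^{m+1}$. The
constant $C_0$ depends only on $\Gg$ and $f$.
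\end{lemma}

\begin{proof}
The ideal $I=(f,\partial_1f,\ldots,\partial_nf)$ of $\Qq[\Gg]$ defines
the singular locus of a reduced hypersurface in a smooth variety. This
locus is empty or of dimension at most $n-2$. For $e\geq 1$, let
$V_e\subset\Qq[\Gg]$ be the space of restrictions of polynomials of
degree at most $e$. By the theory of Hilbert functions, $\dim V_e\gg
e^n$, whereas the image of $V_e$ in $\Qq[\Gg]/I$ has dimension $\ll
e^{n-2}$.
\par
The space $V_e\otimes E$ is stable under right translation by the
generic points $b_j\in\Gg(E)$. For $\varphi\in V_e\otimes E$, the
requirement that
$$
a\mapsto\varphi(ab_j^{-1})\quad\text{belongs to } I\otimes E
\quad\text{ for } 1\leq j\leq m
$$
thus consists of $O(me^{n-2})$ linear conditions over $E$. It has a
non-zero solution for some $e\leq C_0\sqrt{m}$.
\par
For each $j$, this solution is a combination of
$F_j,\partial_1F_j,\ldots,\partial_nF_j$ with coefficients in $E[\Gg]$.
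Multiply it by a polynomial in $b$, non-zero on $\Gg^m$, which clears
all denominators in $\varphi$ and in these coefficients. The product is
the required $Q$.
\end{proof}

\begin{lemma}\label{lm-overlap}
There is an integral polynomial $\Delta(b)$, not identically zero on
$\Gg^m$, such that for all $(a,b)\in\Gg(\Zz)^{m+1}$, the greatest
common divisor of any $n+1$ of the integers $F_1(a,b),\ldots,F_m(a,b)$
divides $\Delta(b)$.
\end{lemma}

\begin{proof}
Let $J$ be a set of $n+1$ indices. The set of $(a,(b_j)_{j\in J})$ such
that $f(ab_j)=0$ for all $j\in J$ has dimension at most
$$
n+(n+1)(n-1)<n(n+1),
$$
so its projection to $\Gg^J$ is not dominant. By the Nullstellensatz,
the $F_j$ for $j\in J$ generate the unit ideal of $E[\Gg]$. We clear
denominators and take the product over all $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-principle}]
Choose matrix entries $t_1,\ldots,t_n$ which are algebraically
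independent on $\Gg$. We apply Lemma~\ref{lm-forms} to $Y=\Gg^{m+1}$,
with the transcendence basis made of the $t_i(a)$, listed first, and
the $t_i(b_j)$. Let $\Phi_m$ be the product of $\Pi Q\Delta$ and of an
integral polynomial, non-zero on $Y$, which vanishes on the exceptional
set of that lemma.
\par
Let $(a,b)$ be an integral point with $\Phi_m(a,b)\neq 0$. All
functions below are evaluated at this point. Put
$$
\Lambda=\lcm(F_1,\ldots,F_m),\quad\quad \tau=t_1(a)\cdots t_n(a).
$$
Since $\log|\tau|\leq nh(a)$ and $h(b)\geq 1$, Lemma~\ref{lm-forms}
gives
\begin{equation}\label{eq-R}
\log R\leq\log\rad\Lambda+(n+1)h(a)+O_m(h(b)).
\end{equation}
\par
The derivations $\partial_l$ kill the functions $t_i(b_j)$, so that
$$
\frac{\partial_lF_j}{F_j}=\sum_{i=1}^nc_{j,i}
\frac{\partial_lt_i(a)}{t_i(a)}.
$$
Hence $F_j$ divides $R\tau\,\partial_lF_j$ for every $l$. As it also
divides $R\tau F_j$, it divides $R\tau\gamma_j$. By
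Lemma~\ref{lm-gcd}, it follows that $\Lambda$ divides $R\tau Q$.
Combining this with~(\ref{eq-R}), we obtain
\begin{equation}\label{eq-lcm}
\exc\Lambda\leq(2n+1+C_0\sqrt{m})h(a)+O_m(h(b)).
\end{equation}
\par
Now fix $p$, and arrange the valuations $v_p(F_j)$ in decreasing order.
The first $n$ are at most $v_p(\Lambda)$, and the others are at most
$v_p(\Delta)$ by Lemma~\ref{lm-overlap}. Summing over $p$, we get
$$
\sum_{j=1}^m\exc F_j\leq n\exc\Lambda+m\log|\Delta|.
$$
The last term is $O_m(h(b))$, and~(\ref{eq-lcm}) finishes the proof.
\end{proof}

We have no control over $C_m$. This is harmless if $b$ is much smaller
than $a$, as it is in the form of the principle that we will use.

\begin{corollary}\label{cor-principle}
For every $\eta>0$, there exist $m\geq 1$ and $0<\delta\leq 1/2$ with
the following property. Let $H>0$, and let $A$, $B$ be independent
random variables with values in $\Gg(\Zz)$, such that $h(A)\leq H$ and
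$h(B)\leq\delta H$. Then
$$
\proba(\exc f(AB)>\eta H)\leq
\proba(\Phi_m(A,B_1,\ldots,B_m)=0)^{1/m},
$$
where the $B_j$ are copies of $B$, independent of each other and of
$A$.
\end{corollary}

\begin{proof}
Choose $m$ such that $C\sqrt{m}\leq\eta m/2$, and then $\delta$ such
that $C_m\delta\leq\eta m/2$. By Proposition~\ref{pr-principle}, if
$\exc f(AB_j)>\eta H$ for all $j$, then
$\Phi_m(A,B_1,\ldots,B_m)=0$. Putting $\pi(a)=\proba(\exc f(aB)>\eta
H)$, we conclude by Jensen's inequality:
$$
\expect(\pi(A))^m\leq\expect(\pi(A)^m)
=\proba(\exc f(AB_j)>\eta H\text{ for all }j).\qedhere
$$
\end{proof}

\section{Sieving in thin groups}\label{sec-groups}

We return to the setting of Theorem~\ref{th-main}. We use two known
facts about a finitely generated Zariski-dense subgroup $\Gamma'$ of
$\Gg(\Zz)$.
\par
\noindent -- \emph{Strong approximation}~\cite{Nori}: the closure of
$\Gamma'$ in $\Gg(\hat{\Zz})=\prod\Gg(\Zz_p)$ is open.
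\par
\noindent -- \emph{Expansion}~\cite[Th.~1]{SG}: for a fixed finite
symmetric generating set of $\Gamma'$, the Cayley graphs of the images
of $\Gamma'$ modulo $d^2$, for $d$ squarefree, form a family of
expanders.
\par
Since the walk need not be symmetric or aperiodic, we first identify
where it equidistributes. Fix $s\in S$.

\begin{lemma}\label{lm-equi}
There exist $c_1>0$ and an open subgroup $\Omega_0$ of
$\Gg(\hat{\Zz})$, normalized by $S$, with $S\subset s\Omega_0$, such
that the following holds. Let $\nu_k$ be the normalized Haar measure on
$\Omega_k=s^k\Omega_0$. If $d$ is squarefree and
$W\subset\Gg(\hat{\Zz})$ is defined by congruences modulo $d^2$, then
$$
\proba(X_k\in W)=\nu_k(W)+O(d^{N^2}e^{-c_1k}),
$$
uniformly in $d$ and $W$.
\end{lemma}

\begin{proof}
Let $H_j$ be the group generated by the elements $x^{-1}y$, where $x$
and $y$ are products of $j$ elements of $S$. We have $H_j\subset
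H_{j+1}$, and $t^{-1}H_jt\subset H_{j+1}$ for $t\in S$.
\par
We claim that $H_j$ is Zariski-dense for large $j$. The identity
component of its Zariski closure is eventually a fixed group $\Gg_1$.
This group is normalized by $S$, hence is normal in $\Gg$. Put
$U=\bigcup H_j$. The increasing union $U'=\bigcup_{i\geq
0}s^iUs^{-i}$ is normalized by $s$ and contains $s^{-1}S$, so it is
normal in $\Gamma$ with cyclic quotient. Its image in the semisimple
group $\Gg/\Gg_1$ is locally finite, hence virtually abelian by Schur's
theorem. Being normalized by a Zariski-dense subgroup, this image is
finite. So $\Gg/\Gg_1$ is commutative modulo a finite group, and is
therefore trivial. This proves the claim.
\par
By strong approximation, the closures of the $H_j$ in $\Gg(\hat{\Zz})$
are eventually open. They are thus eventually equal to a fixed open
subgroup $\Omega_0$. For $t\in S$, we have
$t^{-1}\Omega_0t\subset\Omega_0$, with equality since the indices are
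the same. We also have $S\subset s\Omega_0$. Fix $j$ such that $H_j$ is
Zariski-dense and has closure $\Omega_0$.
\par
Let $G$ and $G^0$ be the images of $\Gamma$ and $\Omega_0$ modulo
$d^2$. Let $T$ be left convolution by the law of $\xi_1$, acting on the
space of functions on $G$ with sum zero on every coset of $G^0$. The
positive operator $(T^j)^*T^j$ is convolution by a fixed symmetric
probability measure whose finite support generates $H_j$. By expansion,
applied on each coset, its norm is at most a constant $<1$ independent
of $d$. Thus $\|T^k\|\ll e^{-c_1k}$ for some $c_1>0$.
\par
We apply $T^k$ to the difference between the Dirac mass at $1$ and the
uniform measure on $G^0$. The lemma then follows from Cauchy's
inequality, since $|G|^{1/2}\leq d^{N^2}$.
\end{proof}

The quotient of the closure of $\Gamma$ by $\Omega_0$ is a finite
cyclic group generated by $s$. So $\Omega_k$ is periodic in $k$, and it
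is constant if $1\in S$ or if this closure has no non-trivial finite
cyclic quotient. Moreover, there is an integer $M$ such that each
$\nu_k$ is the product of a measure on $\prod_{p\mid M}\Gg(\Zz_p)$ and
of the Haar measures of $\Gg(\Zz_p)$ for $p\nmid M$.
\par
Put $c_2=c_1/(N^2+1)$. The next estimate is standard; see~\cite{BB} for
much more uniform bounds.

\begin{lemma}\label{lm-hyper}
Let $\Phi$ be an integral polynomial, not identically zero on $\Gg^r$.
Let $Y_1,\ldots,Y_r$ be independent, each with the law of some $X_k$
with $k\geq\ell$. Then
$$
\proba(\Phi(Y_1,\ldots,Y_r)=0)\ll e^{-c_2\ell},
$$
where the implied constant also depends on $\Phi$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is large. Take a prime $p$ between
$e^{c_2\ell}$ and $2e^{c_2\ell}$. The proportion of zeros of $\Phi$ in
$\Gg(\Fp_p)^r$ is $O(1/p)$. By Lemma~\ref{lm-equi}, the law of each
$Y_i$ modulo $p$ is within $O(p^{N^2}e^{-c_1\ell})=O(1/p)$ of the
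uniform law on $\Gg(\Fp_p)$ in total variation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rad}, \emph{(1)}]
There is a constant $L$ such that a product of $k\geq 1$ elements of
$S$ has height at most $Lk$. Let $m$ and $\delta$ be given by
Corollary~\ref{cor-principle} for the parameter $\eta/L$. For large
$k$, put
$$
\ell=\lfloor\delta k\rfloor,\quad H=Lk,\quad
A=\xi_1\cdots\xi_{k-\ell},\quad B=\xi_{k-\ell+1}\cdots\xi_k.
$$
Since $k-\ell\geq\ell$, the corollary and Lemma~\ref{lm-hyper} give
$\proba(\exc f(X_k)>\eta k)\ll e^{-c_2\ell/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main} and of Theorem~\ref{th-rad}, \emph{(2)}]
For $d$ squarefree, let
$$
\rho_k(d)=\nu_k(\{g\,\mid\, d^2\text{ divides }f(g)\}).
$$
By Proposition~\ref{pr-local}, (1), we have $\rho_k(p)\ll p^{-2}$. The
product structure of $\nu_k$ then gives
\begin{equation}\label{eq-rho}
\rho_k(d)\ll d^{-2+\eps}\quad\text{ for any }\eps>0.
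\end{equation}
By inclusion-exclusion, $\sing(k)=\sum_d\mu(d)\rho_k(d)$, and the
series converges absolutely.
\par
Let $\eta=c_2/2$ and $y=e^{\eta k}$, and consider the random variable
$$
Z_k=\sum_{\substack{d\leq y\\ d^2\mid f(X_k)}}\mu(d).
$$
By Lemma~\ref{lm-equi} and~(\ref{eq-rho}), we have
$$
\expect(Z_k)=\sing(k)+O(y^{-1/2}+y^{N^2+1}e^{-c_1k}),
$$
where $y^{N^2+1}e^{-c_1k}=e^{-c_1k/2}$.
\par
If $\exc f(X_k)\leq\eta k$, the condition $d\leq y$ is automatic. In
that case, $Z_k$ is $1$ if $f(X_k)$ is squarefree and $0$ otherwise.
The complementary event has probability $\ll e^{-c_3k}$ for some
$c_3>0$, by Theorem~\ref{th-rad}, (1), and it remains to bound its
contribution to $\expect(Z_k)$. If $f(X_k)\neq 0$, then $|Z_k|$ is at
most the number of divisors of an integer of size $e^{O(k)}$, so
$|Z_k|\ll e^{c_3k/2}$. The event $f(X_k)=0$ contributes $\ll
ye^{-c_2k}=e^{-c_2k/2}$, by Lemma~\ref{lm-hyper}. This proves the
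asymptotic formula.
\par
Enlarge $M$ so that $\rho_k(p)<1$ for $p\nmid M$. We have
$$
\sing(k)=\nu_k(\{g\,\mid\, p^2\nmid f(g)\text{ for all }p\mid M\})
\prod_{p\nmid M}(1-\rho_k(p)).
$$
The product is positive, and the first factor is the measure of an open
subset of $\Omega_k$. This gives the last assertion of
Theorem~\ref{th-main}.
\par
Finally, let $z\geq 1$ and $\eps'>0$. The same estimates show that
$$
\proba(d^2\mid f(X_k)\text{ for some squarefree }d>z)\ll
z^{-1+\eps'}+e^{-c_1k/2}+e^{-c_3k}.
$$
For $z=k^{1+\eps}$ and $\eps'$ small enough, the right-hand side is
summable in $k$. The Borel--Cantelli lemma gives Theorem~\ref{th-rad},
(2).
\end{proof}

\section{Number fields, geodesics and $3$-manifolds}\label{sec-examples}

\begin{proof}[Proof of Theorem~\ref{th-fields}]
Let $P_k=\det(T-X_k)$. If $P_k$ is reducible, then for some $0<j<N$ a
product of $j$ eigenvalues is $\pm 1$. So $X_k$ is a zero of
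$$
\prod_{0<j<N}\det\bigl((\wedge^jg)^2-1\bigr),
$$
which does not vanish identically on $SL(N)$. By Lemma~\ref{lm-hyper},
this event has exponentially small probability. Almost surely, $P_k$ is
therefore irreducible for all large $k$, as in~\cite[Th.~1.2]{K}.
\par
The polynomial $f(g)=\disc\det(T-g)$ is reduced on $SL(N)$, by
Proposition~\ref{pr-local}, (2). If $i_k$ is the index of $\Zz[X_k]$ in
the ring of integers of $K_k$, then $f(X_k)=i_k^2\disc K_k$, and so
$\log i_k\leq\exc f(X_k)$. By Theorem~\ref{th-rad}, (1), and the
Borel--Cantelli lemma, we have almost surely
$$
\log|\disc K_k|=\log|f(X_k)|+o(k).
$$
\par
The Lyapunov exponents are distinct since $\Gamma$ is
Zariski-dense~\cite{GM}. Let $\alpha_1,\ldots,\alpha_N$ be the
eigenvalues of $X_k$, ordered by decreasing modulus. The law of large
numbers for the spectral radius~\cite{AS}, applied to the exterior
powers, gives $\log|\alpha_i|=k\lambda_i+o(k)$ almost surely. Hence
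$\log|\alpha_i-\alpha_j|=k\lambda_i+o(k)$ for $i<j$, and the limit
formula follows.
\par
For $N\geq 3$, the group $SL(N,\hat{\Zz})$ has no non-trivial finite
cyclic quotient. If $\Gamma$ is dense in it, then
$\Omega_k=SL(N,\hat{\Zz})$ for all $k$. Theorem~\ref{th-main} and
Proposition~\ref{pr-local}, (2), give the positive limit. Finally,
$i_k=1$ whenever $f(X_k)$ is squarefree.
\end{proof}

\begin{example}
Let $\mathcal{A}$ be a finite set of positive integers which contains
$1$ and some $a\neq 1$. A word $(a_1,\ldots,a_{2k})$ in $\mathcal{A}$
defines a matrix
$$
g=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}a_{2k}&1\\1&0\end{pmatrix}\in SL(2,\Zz),
$$
and hence a closed geodesic lying in a fixed compact part of the
modular surface. If $\Tr(g)^2-4$ is squarefree, the geodesic is
\emph{fundamental}, which means that it corresponds to an ideal class
of a maximal order. Bourgain and Kontorovich~\cite{BK} showed that
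there are infinitely many such geodesics when the alphabet is large.
\par
We apply Theorem~\ref{th-main} with steps given by the words of length
two. The words $(1,1)$ and $(a,a)$ give hyperbolic matrices without a
common fixed point, so $\Gamma$ is Zariski-dense. The word $(1,1)$
gives $\Tr(g)^2-4=5$, so $\sing(1)>0$. Thus, for every such alphabet, a
\emph{positive proportion} of the words of length $2k$ give fundamental
geodesics, as $k\to+\infty$ in an arithmetic progression.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th-manifolds}]
This is the model of Dunfield and Thurston~\cite{DT}, to which the
large sieve was applied in~\cite{Kbook}. The action on the homology of
the surface gives a random walk $(X_k)$ on $\Gamma=Sp(2g,\Zz)$. This
group is perfect for $g\geq 3$, so $\Omega_k=Sp(2g,\hat{\Zz})$.
\par
Let $J\subset\Zz^{2g}$ be the Lagrangian which is the kernel of the map
to the homology of the handlebody. Then
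$$
H_1(M_k,\Zz)\simeq\Zz^{2g}/(J+X_kJ).
$$
For $x\in Sp(2g)$, let $f(x)$ be the determinant, in fixed bases, of
the map $J\to\Zz^{2g}/J$ induced by $x$. The homology group is infinite
if $f(X_k)=0$, and has order $|f(X_k)|$ otherwise. The result follows
from Theorem~\ref{th-main} and Proposition~\ref{pr-local}, (3).
\end{proof}

\section{Sieving integers with restricted digits}\label{sec-digits}

Here $\Gg$ is the additive group, seen as the group of upper triangular
unipotent matrices in $SL(2)$. Fourier analysis replaces expansion.

\begin{proof}[Proof of Theorem~\ref{th-digits}]
Let $(u_i)$ be independent and uniformly distributed on $\mathcal{D}$,
and put
$$
X_k=\sum_{0\leq i<k}u_iq^i,\quad\quad
\phi(\theta)=\expect(\exp(2\pi\sqrt{-1}\,u_0\theta)),\quad\quad
\Psi_k(\theta)=\prod_{0\leq i<k}|\phi(q^i\theta)|.
$$
The assumptions on $\mathcal{D}$ imply that $|\phi(\theta)|<1$ for
$\theta\notin\Zz$. Fix $z\geq q$ so large that $r_f(p^2)\leq\deg f$ for
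$p>z$. We consider three ranges of primes.
\par
\emph{Small primes.} If $\theta\notin\Zz$ is a rational number with
denominator prime to $q$, then $\Psi_k(\theta)\to 0$. Hence,
conditionally on $(u_0,u_1)$, the variable $X_k$ equidistributes modulo
any fixed integer prime to $q$. For $p\mid q$, we have $X_k\equiv
u_0+qu_1$ modulo $p^2$. Therefore
\begin{equation}\label{eq-small}
\lim_{k\to+\infty}\proba(p^2\nmid f(X_k)\text{ for all }p\leq z)=
\sigma\prod_{\substack{p\leq z\\ p\nmid q}}
\Bigl(1-\frac{r_f(p^2)}{p^2}\Bigr).
\end{equation}
\par
\emph{Medium primes.} Let $\beta(p)$ be the largest probability that
$X_k$ lies in a given class modulo $p^2$. We claim that there exist
$\eta>0$ and $c>0$, depending only on $q$ and $\mathcal{D}$, such that
\begin{equation}\label{eq-medium}
\sum_{P<p\leq 2P}\beta(p)\ll P^{-c}
\end{equation}
for $k$ large and $q\leq P\leq e^{\eta k}$.
\par
Let $L$ be the least integer with $q^L\geq(2P)^4$. Choose $\gamma>0$
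such that $|\phi(\theta)|\leq e^{-\gamma}$ whenever the distance from
$\theta$ to $\Zz$ is at least $q^{-2}$. If the digits of $\theta$ in
positions $i+1$ and $i+2$ after the point are different, then
$q^i\theta$ satisfies this condition. Choose $\kappa>0$, depending only
on $q$, so small that the number of strings of $L$ digits with fewer
than $\kappa L$ changes between consecutive digits is $O(2^{L/8})$.
\par
Call a prime $p$ with $P<p\leq 2P$ \emph{exceptional} if the first $L$
digits of some fraction $a/p^2$, with $0<a<p^2$, form such a string. As
$a$ and $p$ vary, these fractions are distinct and at distance at least
$q^{-L}$ from one another. So each string arises from at most one of
them, and there are $O(2^{L/8})$ exceptional primes.
\par
If $j=\lfloor\log_qp^2\rfloor$, the possible values of
$\sum_{i<j}u_iq^i$ are distinct modulo $p^2$. We have $j=L/2+O(1)$, and
$j\leq L\leq k$ if $\eta$ is small and $k$ is large. Conditioning on
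the other digits, we get $\beta(p)\ll 2^{-L/2}$. The exceptional primes
thus contribute $O(2^{-3L/8})$ to~(\ref{eq-medium}), and this is
bounded by a negative power of $P$.
\par
If $p$ is not exceptional, then $\Psi_L(a/p^2)\leq e^{-\gamma\kappa L}$
for all non-zero classes $a$ modulo $p^2$. Multiplication by $q^L$
permutes these classes, so that
$$
\Psi_k(a/p^2)\leq e^{-\gamma\kappa L\lfloor k/L\rfloor}\leq
e^{-\gamma\kappa k/2}\leq p^{-2}
$$
if $\eta$ is small and $k$ is large. Fourier inversion gives
$\beta(p)\leq 2p^{-2}$, and~(\ref{eq-medium}) follows. Summing over
dyadic intervals, we obtain
\begin{equation}\label{eq-medium2}
\proba(p^2\mid f(X_k)\text{ for some }z<p\leq e^{\eta k})\ll z^{-c}.
\end{equation}
\par
\emph{Large primes.} Let $H=(1+\log q)k$, and let $m$ and $\delta$ be
given by Corollary~\ref{cor-principle} for the parameter $\eta/(1+\log
q)$. Put $\ell=\lfloor\delta k\rfloor$, $B=X_{\ell}$ and
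$A=X_k-X_{\ell}$. The variables $A$ and $B$ are independent, and each
is uniformly distributed on a set of at least $2^{\ell}$ integers. By
the Schwartz--Zippel lemma, $\Phi_m(A,B_1,\ldots,B_m)$ vanishes with
probability $O(2^{-\ell})$. Hence
\begin{equation}\label{eq-large}
\proba(p^2\mid f(X_k)\text{ for some }p>e^{\eta k})\leq
\proba(\exc f(X_k)>\eta k)\ll 2^{-\ell/m}.
\end{equation}
\par
We combine~(\ref{eq-small}), (\ref{eq-medium2}) and~(\ref{eq-large}),
and let first $k$, then $z$, tend to infinity.
\end{proof}

\begin{remark}
Both applications use equidistribution up to some power of the height.
For tori and elliptic curves, such as in the elliptic sieve
of~\cite[\S 10]{K}, the number of points is only a power of the
logarithm of the height. A large range of primes then remains
uncontrolled, and our method does not show that elliptic divisibility
sequences have infinitely many squarefree terms.
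\end{remark}

\appendix
\section{Local densities}

\begin{proposition}\label{pr-local}
\emph{(1)} Let $\Gg\subset SL(N)$ be connected and let $f$ be reduced
on $\Gg$. The Haar measure of the set of $x\in\Gg(\Zz_p)$ such that
$p^2\mid f(x)$ is $O(p^{-2})$.
\par
\emph{(2)} For $N\geq 2$, the polynomial $\disc\det(T-x)$ is reduced on
$SL(N)$. For every $p$, it takes a non-zero value on $SL(N,\Fp_p)$.
\par
\emph{(3)} The polynomial $f$ in the proof of
Theorem~\emph{\ref{th-manifolds}} is reduced on $Sp(2g)$. The Haar
measure of the set of $x\in Sp(2g,\Zz_p)$ such that $p^2\nmid f(x)$ is
$$
\frac{1+p^{-1}-p^{-g-1}}{(1+p^{-1})\cdots(1+p^{-g})}.
$$
\end{proposition}

\begin{proof}
(1) Let $n=\dim\Gg$. We may assume that $p$ is large. Then $\Gg$ is
smooth over $\Zz_p$, we have $|\Gg(\Fp_p)|\asymp p^n$, and the matrices
$w_l$ of Section~\ref{sec-principle} reduce to a basis of the Lie
algebra modulo $p$. The polynomial $f$ has $O(p^{n-1})$ zeros in
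$\Gg(\Fp_p)$, and $O(p^{n-2})$ of them are also zeros of all the
$\partial_lf$. Each of the others has $p^n$ lifts to
$\Gg(\Zz/p^2\Zz)$, of which exactly $p^{n-1}$ are zeros of $f$.
\par
(2) The map sending a matrix to its characteristic polynomial is smooth
at the regular elements of $SL(N)$, whose complement has codimension
$3$~\cite{St}. So it is enough to check that the discriminant is
reduced on the target, which is the quotient of the diagonal torus by
the symmetric group. On the torus, the discriminant is the square of
$\prod_{i<j}(t_i-t_j)$. This product has simple zeros, and the quotient
map has ramification index $2$ along them. This proves the first
statement.
\par
For the second, take a generator of the group of elements of norm $1$
in $\Fp_{p^N}$. Its order exceeds $p^{N-1}$, so it lies in no proper
subfield. Multiplication by it is an element of $SL(N,\Fp_p)$ with
separable characteristic polynomial.
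\par
(3) The divisor of $f$ is the pullback, by the smooth map $x\mapsto
xJ$, of the divisor of Lagrangians which meet $J$ non-trivially. Over
an algebraically closed field, the Lagrangian Grassmannian is covered
by charts which are spaces of symmetric matrices, with $J$ as the zero
matrix. In such a chart, the divisor is defined by the determinant. It
is thus reduced, and it is smooth at the matrices of corank $1$, in
every characteristic.
\par
Over $\Fp_p$, there are $\prod_{i=1}^g(p^i+1)$ Lagrangians, and
$Sp(2g,\Fp_p)$ permutes them transitively. Among them,
$p^{g(g+1)/2}$ are transverse to $J$, and
$$
\frac{p^g-1}{p-1}\,p^{g(g-1)/2}
$$
meet $J$ in a line. In the first case, $p\nmid f$. In the second,
$p^2\nmid f$ with conditional probability $1-1/p$, by smoothness. In
all other cases, the corank modulo $p$ is at least $2$, and $p^2\mid
f$. Adding the first two contributions gives the formula.
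\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. Aoun and C. Sert: \textit{Law of large numbers for the
spectral radius of random matrix products}, Amer. J. Math. 143 (2021).

\bibitem{BSG} L. Bary-Soroker and D. Garzoni: \textit{Hilbert's
irreducibility theorem via random walks}, arXiv:2202.05010.

\bibitem{BB} O. Becker and E. Breuillard: \textit{Uniform spectral
gaps, non-abelian Littlewood--Offord and anti-concentration for random
walks}, arXiv:2512.15364.

\bibitem{BSW} M. Bhargava, A. Shankar and X. Wang: \textit{Squarefree
values of polynomial discriminants I}, Invent. Math. 228 (2022).

\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak: \textit{Affine
linear sieve, expanders, and sum-product}, Invent. Math. 179 (2010).

\bibitem{BK} J. Bourgain and A. Kontorovich: \textit{Beyond expansion
II: low-lying fundamental geodesics}, J. Eur. Math. Soc. 19 (2017).

\bibitem{DM} C. Dartyge and C. Mauduit: \textit{Nombres presque
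premiers dont l'\'ecriture en base $r$ ne comporte pas certains
chiffres}, J. Number Theory 81 (2000).

\bibitem{DT} N. Dunfield and W. Thurston: \textit{Finite covers of
random $3$-manifolds}, Invent. Math. 166 (2006).

\bibitem{EMS} P. Erd\H{o}s, C. Mauduit and A. S\'ark\"ozy: \textit{On
arithmetic properties of integers with missing digits I}, J. Number
Theory 70 (1998).

\bibitem{FK} M. Filaseta and S. Konyagin: \textit{Squarefree values of
polynomials all of whose coefficients are $0$ and $1$}, Acta Arith. 74
(1996).

\bibitem{GM} I. Goldsheid and G. Margulis: \textit{Lyapunov indices of
a product of random matrices}, Russian Math. Surveys 44 (1989).

\bibitem{Gr} A. Granville: \textit{$ABC$ allows us to count
squarefrees}, Internat. Math. Res. Notices (1998).

\bibitem{JKZ} F. Jouve, E. Kowalski and D. Zywina: \textit{Splitting
fields of characteristic polynomials of random elements in arithmetic
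groups}, Israel J. Math. 193 (2013).

\bibitem{Ko} S. Konyagin: \textit{Arithmetic properties of integers
with missing digits: distribution in residue classes}, Period. Math.
Hungar. 42 (2001).

\bibitem{K} E. Kowalski: \textit{The principle of the large sieve},
arXiv:math/0610021.

\bibitem{Kbook} E. Kowalski: \textit{The large sieve and its
applications}, Cambridge Tracts in Math. 175 (2008).

\bibitem{LM} A. Lubotzky and C. Meiri: \textit{Sieve methods in group
theory I: powers in linear groups}, J. Amer. Math. Soc. 25 (2012).

\bibitem{LR} A. Lubotzky and L. Rosenzweig: \textit{The Galois group of
random elements of linear groups}, Amer. J. Math. 136 (2014).

\bibitem{Manin} \textit{Manin's conjecture for equivariant
compactifications of algebraic groups and homogeneous spaces},
arXiv:2612.37749, Appendix A.

\bibitem{Nori} M. Nori: \textit{On subgroups of $GL_n(\Fp_p)$}, Invent.
Math. 88 (1987).

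\bibitem{OAI} OpenAI: preprint on Vojta's truncated height inequality
(2026), with Lean formalization
\url{OAI.NumberTheory.Vojta.truncated_height_inequality}.

\bibitem{Pa} H. Pasten: \textit{The ABC conjecture, arithmetic
progressions of primes and squarefree values of polynomials at prime
arguments}, Int. J. Number Theory 11 (2015).

\bibitem{Po} B. Poonen: \textit{Squarefree values of multivariable
polynomials}, Duke Math. J. 118 (2003).

\bibitem{SG} A. Salehi Golsefidy: \textit{Super-approximation, II: the
$p$-adic case and the case of bounded powers of square-free integers},
J. Eur. Math. Soc. 21 (2019).

\bibitem{SGS} A. Salehi Golsefidy and P. Sarnak: \textit{The affine
sieve}, J. Amer. Math. Soc. 26 (2013).

\bibitem{SGV} A. Salehi Golsefidy and P. Varj\'u: \textit{Expansion in
perfect groups}, Geom. Funct. Anal. 22 (2012).

\bibitem{St} R. Steinberg: \textit{Regular elements of semisimple
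algebraic groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem{V} P. Vojta: \textit{A more general $abc$ conjecture},
Internat. Math. Res. Notices (1998).

\end{thebibliography}

\end{document}
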